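# A one-invariant proof for strategyproof scheduling with predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balkanski, Gkatzelis and Tan gave a strategyproof mechanism for scheduling on $n$ unrelated machines that is $O(1)$-approximate when a prediction of the processing times is correct, and $O(n)$-approximate always. We give a short proof of their theorem, with a better consistency bound. It uses one local-search rule and one invariant. Allowing one more kind of move recovers the optimal trade-off of Chan, Lin and Wang for job-wise weighted mechanisms. Together with Shmoys–Tardos rounding, it improves their polynomial-time guarantee from $(4,\,2n-2)$ to $(3,\,2n-2)$.

## 1. Introduction

### The problem

There are $n\ge2$ machines and $m$ jobs. Machine $i$ privately knows the time $p_{ij}\ge0$ that it needs for job $j$. A *schedule* $x$ assigns each job $j$ to a machine $x(j)$. The *load* of machine $i$ is $\sum_{j:x(j)=i}p_{ij}$. The *makespan* $\mathrm{MS}(p,x)$ is the largest load, and $\mathrm{OPT}(p)=\min_x \mathrm{MS}(p,x)$.

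A mechanism sees a public prediction $q=(q_{ij})$ of $p$, collects reports from the machines, and outputs a schedule and payments. It is

- *strategyproof* if, for every $q$ and all reports of the others, a machine maximizes its payment minus its true load by reporting truthfully;
- *$C$-consistent* if its makespan is at most $C\cdot\mathrm{OPT}(p)$ whenever $q=p$;
- *$R$-robust* if its makespan is at most $R\cdot\mathrm{OPT}(p)$ for all $p$ and $q$.

All mechanisms in this paper are deterministic. A mechanism may apply an $\alpha$-approximation algorithm for makespan to $q$, obtaining a *reference schedule*. One can take $\alpha=2$ in polynomial time [LST], or $\alpha=1$ if running time is ignored.

### Previous results

Without predictions, ratio $n$ is achievable [NR] and optimal [CKK]. Xu and Lu [XL] obtained consistency $O(1)$ with robustness $O(n^3)$. The main theorem of Balkanski, Gkatzelis and Tan is the first row of the table below. Here $\gamma>0$ is a parameter and

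$$R_\gamma=\max\{n,\ (n-1)(1+1/\gamma)\}.$$

| Source | Consistency | Robustness |
|---|---|---|
| Balkanski, Gkatzelis, Tan [BGT], for $\gamma<n/2-1$ | $(2+\gamma)\alpha$ | $(1+1/\gamma)n$ |
| Cole, Gupta, Jangir [CGJ], as stated in [CLW] | $2+\gamma$ | $(2+1/\gamma)n$ |
| Chan, Lin, Wang [CLW] | $(1+\gamma)\alpha$ | $R_\gamma$ if $\alpha=1$ or $\gamma\ge1$; a larger bound otherwise |

The mechanism of [CGJ] needs only $O(n+m)$ predicted values. Chan, Lin and Wang also prove that no $(1+\gamma)$-consistent *job-wise weighted* mechanism has robustness below $R_\gamma$. This class contains all the mechanisms constructed here.

### What is new

The main contribution is the proof of the following theorem. Since $1+\gamma<2+\gamma$, it gives the guarantee of [BGT] over the whole range of parameters.

**Theorem 1.** *For every $\gamma>0$ there is a strategyproof mechanism that is $(1+\gamma)\alpha$-consistent and $(1+1/\gamma)n$-robust. It runs in polynomial time, apart from one call to the $\alpha$-approximation algorithm.*

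Section 2 is the entire proof, and it uses no outside result.

The constructions of [BGT] and [CLW] measure the speed-up of a job against the *reference* schedule, move each job at most once, and treat machine–job pairs in one global order. Their proofs must therefore track which pairs were available when others were accepted or rejected. The analysis in [BGT] runs to nine lemmas. The analysis in [CLW], whose consistency Theorem 1 matches, uses partial matchings, a dependency forest and inductions over that forest. The approach of [CGJ] rests on linear-programming duality.

We measure speed-up against the *current* schedule and let jobs move repeatedly. The procedure then needs no global order, no counters and no record of earlier moves. Its analysis looks only at a single move and at the final state.

Section 3 sharpens the bound by a short additional argument.

**Theorem 2.** *For every $\gamma>0$:*

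1. *Theorem 1 holds with robustness $R_\gamma$, for every $\alpha$.*
2. *There is a polynomial-time strategyproof mechanism that is $(2+\gamma)$-consistent and $R_\gamma$-robust.*

Part 1 reproves the upper bound of [CLW], and improves it when $\alpha>1$ and $\gamma<1$. Part 2 with $\gamma=1$ gives consistency $3$ and robustness $2n-2$, where [CLW] obtain $4$ and $2n-2$ in polynomial time.

The theorem of [BGT] is phrased for a particular mechanism, ScaledGreedy. For completeness, Section 4 proves that literal statement too.

**Borrowed ideas.** Prediction-dependent weighted auctions appear in [XL] and [BGT]. From [BGT] we take three ideas: bounding robustness by a sum of machine weights, moving jobs of largest speed-up, and comparing with the total reference load. Using one weight per machine and one recommended machine per job is from [CGJ]. Refusing a move that would exceed a capacity is from [CLW].

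## 2. Proof of Theorem 1

**Lemma 3.** *Given $\gamma>0$ and a schedule $\sigma$ with $\mathrm{MS}(q,\sigma)\le T$, one can compute in polynomial time a schedule $\tau$ and weights $w_1,\dots,w_n\ge1$ such that*

- **(a)** $\mathrm{MS}(q,\tau)\le(1+\gamma)T$;
- **(b)** $q_{\tau(j)j}\le w_i\,q_{ij}$ *for all $i$ and $j$;*
- **(c)** $\sum_i w_i\le(1+1/\gamma)n$.

*Proof.* A job with time $0$ on some machine can be put there and ignored. So assume that all $q_{ij}>0$ and $T>0$.

Start from $\sigma$. In the current schedule, let $L_i$ be the load of machine $i$ and $c_j$ the time of job $j$, both under $q$. Put

$$w_i=\max\Big\{1,\ \max_j \frac{c_j}{q_{ij}}\Big\}. \tag{1}$$

Say that machine $i$ *wants* job $j$ if $c_j/q_{ij}=w_i>1$. Apply the following rule, in any order.

> While some machine wants a job and can take it without its load exceeding $(1+\gamma)T$, move the job to that machine.

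Moving $j$ strictly decreases $c_j$. Hence there are at most $m(n-1)$ moves, no $w_i$ ever increases, and $c_j\le T$ throughout. The final schedule and weights satisfy (a) and (b) by construction.

For (c), bill machine $i$ at rate $1$ for its load up to $T$, and at rate $w_i$ for overtime. Its bill is

$$B_i=\max\{L_i,\ T+w_i(L_i-T)\}.$$

**The total bill never increases.** Indeed, move $j$ to $i$ with the rates held fixed. The bill of the machine that loses $j$ falls by at least $c_j$, and the bill of $i$ rises by at most $w_iq_{ij}=c_j$. Updating the rates can then only lower the bills. So $\sum_iB_i$ never exceeds the initial total load, which is at most $nT$.

At the end, a machine with $w_i>1$ wants some job $j$ that does not fit, so $L_i-T>\gamma T-q_{ij}$. Therefore

$$B_i\ \ge\ T+w_i(\gamma T-q_{ij})\ =\ \gamma T\,w_i+(T-c_j)\ \ge\ \gamma T\,w_i. \tag{2}$$

Thus the weights larger than $1$ sum to at most $n/\gamma$. The other weights sum to at most $n$. ∎

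The remaining step is standard. Fix numbers $r_{ij}\ge1$ and a tie-breaking rule, independently of the reports $b_{ij}$. The *weighted auction* gives each job $j$ to a machine $i$ with the least *score* $r_{ij}b_{ij}$, and pays that machine

$$\theta_{ij}=\min_{k\ne i}\ r_{kj}b_{kj}/r_{ij}.$$

**Lemma 4.** *The weighted auction is strategyproof. If $1\le r_{ij}\le w_i$ for all $i$ and $j$, then on every instance $p$ its makespan is at most $(\sum_i w_i)\,\mathrm{OPT}(p)$.*

*Proof.* Machine $i$ cannot influence $\theta_{ij}$. Its utility from job $j$ is $\theta_{ij}-p_{ij}$ if it wins and $0$ otherwise. Reporting truthfully obtains the larger of these two values for every job.

Let $x$ be the output and let $x^*$ be optimal for $p$. The choice of winner gives $p_{x(j)j}\le r_{x(j)j}\,p_{x(j)j}\le w_{x^*(j)}\,p_{x^*(j)j}$. Hence

$$\mathrm{MS}(p,x)\le\sum_j p_{x(j)j}\le\sum_i w_i\sum_{j:\,x^*(j)=i}p_{ij}\le\Big(\sum_i w_i\Big)\mathrm{OPT}(p).\qquad ∎$$

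*Proof of Theorem 1.* Apply Lemma 3 to the reference schedule $\sigma$, with $T=\mathrm{MS}(q,\sigma)\le\alpha\,\mathrm{OPT}(q)$. Run the weighted auction with

$$r_{ij}=\begin{cases}1&\text{if } i=\tau(j),\\ w_i&\text{otherwise,}\end{cases}$$

breaking ties in favour of $\tau(j)$ and then by index. Lemma 4 and (c) give strategyproofness and robustness. If $p=q$, then (b) shows that the output is $\tau$, and (a) gives consistency. ∎

## 3. The sharp trade-off

Inequality (2) discards the term $T-c_j$. To make use of it, we also let machines exchange jobs around a cycle, as in top trading cycles [SS].

**Lemma 5.** *Let $D>0$, and let $\sigma$ have makespan at most $T$ and total load at most $W$ under $q$. One can compute in polynomial time a schedule $\tau$ and weights $w_i\ge1$ that satisfy* (b) *and*

$$\mathrm{MS}(q,\tau)\le T+D,\qquad \sum_i w_i\le\max\Big\{n,\ n-1+\frac{W-T}{D}\Big\}.$$

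*Proof.* Use the notation and procedure of Lemma 3, with load limit $T+D$. Let $H=\{i:w_i>1\}$. For $i\in H$, let $j(i)$ be the lowest-indexed job that $i$ wants, and let $\pi(i)\ne i$ be the machine that holds it.

Besides single moves, allow *rotations*: all machines $i$ on a cycle of $\pi$ take their jobs $j(i)$ at once, provided that no resulting load exceeds $T+D$. The cycles of $\pi$ are disjoint, so they are easy to list. Stop when neither kind of move is possible.

A rotation moves distinct jobs, each to a machine that wants it. So the bound on the number of moves still holds. The invariant also holds, as one sees by keeping the rates fixed until the rotation is complete. Thus $\sum_iB_i\le W$ at the end.

Consider the final state. If $H$ is empty, then $\sum_iw_i=n$, so assume that it is not. Define the *surplus* $e_i=B_i-Dw_i$ for $i\in H$, and $e_i=B_i$ for $i\notin H$. By (2), with $D$ in place of $\gamma T$,

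$$e_i\ge T-c_{j(i)}\ge0\qquad(i\in H). \tag{3}$$

In particular, all surpluses are nonnegative. We claim that for some $i\in H$, the machine $k=\pi(i)$ has $e_k\ge c_{j(i)}$.

- If some $i\in H$ has $k=\pi(i)\notin H$, then $e_k\ge L_k\ge c_{j(i)}$.
- Otherwise $\pi$ maps $H$ into itself, so it has a cycle. That cycle cannot be rotated, so it contains machines $i$ and $k=\pi(i)$ with $L_k-c_{j(i)}+q_{k\,j(k)}>T+D$. Then
$$e_k\ \ge\ T+w_k(L_k-T-D)\ \ge\ T+w_k\,c_{j(i)}-c_{j(k)}\ \ge\ c_{j(i)}.$$

The claim and (3) give $e_i+e_k\ge T$. Hence $D\sum_{h\in H}w_h\le W-T$. At most $n-1$ machines lie outside $H$, and each has weight $1$. ∎

*Proof of Theorem 2.* Use the auction of Theorem 1 with the schedule and weights of Lemma 5. If $\mathrm{OPT}(q)=0$, a schedule of predicted makespan $0$ with unit weights suffices, so assume $\mathrm{OPT}(q)>0$.

For part 1, take $T=\mathrm{MS}(q,\sigma)$, $W=nT$ and $D=\gamma T$.

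For part 2, we choose the reference schedule using the following theorem of Shmoys and Tardos [ST].

> Given processing times, assignment costs, and bounds $t$ and $K$, a polynomial-time algorithm either certifies that no schedule has makespan at most $t$ and cost at most $K$, or finds a schedule with makespan at most $2t$ and cost at most $K$.

Scale the rational input $q$ to integers. Use $q$ for both the times and the costs, and put $K=nt$. The algorithm succeeds whenever $t\ge\mathrm{OPT}(q)$, and it fails at $t=0$. Binary search between $0$ and $\sum_{i,j}q_{ij}$ finds an integer $t$ such that it succeeds at $t$ and fails at $t-1$. Since $\mathrm{OPT}(q)$ is an integer, $t\le\mathrm{OPT}(q)$.

The schedule found has total load at most $W=nt$, and its makespan $T$ satisfies $t\le\mathrm{OPT}(q)\le T\le2t$. Apply Lemma 5 with $D=\gamma t$. Then

$$T+D\le(2+\gamma)\,\mathrm{OPT}(q)\qquad\text{and}\qquad \frac{W-T}{D}\le\frac{n-1}{\gamma}.\qquad ∎$$

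## 4. ScaledGreedy itself

This section is not needed for Theorems 1 and 2. It recasts the charging argument of [BGT] as a bill that never increases.

ScaledGreedy divides by the predicted times, so we take them to be positive. Let $\sigma$ be the reference schedule, $T=\mathrm{MS}(q,\sigma)$ and $a_j=q_{\sigma(j)j}$. A machine is *open* while the jobs moved to it have total predicted time less than $\gamma T$. A pair $(i,j)$ is *eligible* if $i$ is open, $j$ has not moved, and $q_{ij}<a_j$.

While an eligible pair exists, ScaledGreedy picks one that maximizes $a_j/q_{ij}$ and moves $j$ to $i$. Let $\tau$ be the resulting schedule. The mechanism runs the weighted auction with $r_{ij}=a_j/q_{ij}$ if $q_{ij}<q_{\tau(j)j}$, and $r_{ij}=1$ otherwise. Ties go to $\sigma(j)$, then to $\tau(j)$, and then by index.

**Theorem 6** ([BGT]). *For every $\gamma>0$, ScaledGreedy is strategyproof, $(2+\gamma)\alpha$-consistent and $(1+1/\gamma)n$-robust.*

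*Proof.* Define $c_j$ and $w_i$ as in (1), but freeze $w_i$ just after the move that closes $i$. A job always moves to a fastest open machine, so

$$\text{a job } j \text{ that moves while } i \text{ is open ends with } c_j\le q_{ij}. \tag{4}$$

Thus an open machine wants only unmoved jobs. It follows that every move is of a wanted job, and that machines still open at the end have $w_i=1$. If $r_{ij}>1$, then by (4) job $j$ had not moved when $w_i$ was last updated. So $r_{ij}\le w_i$ for all $i$ and $j$.

Bill machine $i$ at rate $1$ for its unmoved jobs and at rate $w_i$ for the jobs moved to it. As before, the total bill starts at no more than $nT$ and never increases. A closed machine is billed at least $\gamma Tw_i$. Hence $\sum_iw_i\le n+n/\gamma$, and Lemma 4 gives strategyproofness and robustness.

If $p=q$, every score for job $j$ is at least $q_{\tau(j)j}$, which is the score of $\tau(j)$. The score of $\sigma(j)$ is strictly larger unless $\sigma(j)=\tau(j)$. So the output is $\tau$. In $\tau$, each machine has load at most $T$ from unmoved jobs, less than $\gamma T$ from arrivals before the last, and at most $T$ from the last arrival. The makespan is therefore at most $(2+\gamma)T\le(2+\gamma)\alpha\,\mathrm{OPT}(p)$. ∎
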